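\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Two-Sided Bounds on MSW Transitions\\ for Three or More Neutrino Generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The MSW survival probability for three generations is usually obtained by
decoupling one state and borrowing the jump probability from a solvable density
profile. We replace both approximations by inequalities. If the profile is
analytic and its scale height, continued to complex distances, stays between
$L_1$ and $L_2<2L_1$, then the cumulative jump probabilities lie between two
elementary expressions. The bounds hold for any number of generations and for
all masses, mixings and energies, and both are attained. For three generations
with one distant mass, the survival probability is given by a closed formula
with a scale height between $L_1$ and $L_2$, up to an explicit, exponentially
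small remainder.
\end{abstract}
\maketitle

The deficits of atmospheric and of solar neutrinos are both known to result from
flavor conversion \cite{sk,sno}. They involve two very different (mass)$^2$
differences, so the Mikheyev--Smirnov--Wolfenstein (MSW) effect \cite{msw} has
to be treated with at least three generations. Joshipura and Krastev \cite{jk}
did this for $|\Delta_{21}|\gg|\Delta_{31}|$, where $\Delta_{ij}=m_i^2-m_j^2$.
Decoupling the distant state as in ref.~\cite{kuo}, they obtained
\begin{equation}
\begin{split}
P_{\nu_e\nu_e}&\simeq s_{12}^4+\tfrac12c_{12}^4
 \left[1+(1-2X)\cos2\theta_{13}\cos2\tilde\theta_{13}\right],\\
X&\simeq\exp\left[-\frac{\pi L\,\Delta_{31}\sin^22\theta_{13}}
 {4E\cos2\theta_{13}}\right].
\end{split}
\label{jk}
\end{equation}
Here $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $\tilde\theta_{13}$ is
the angle in matter at production and $L$ is the density scale height at
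resonance. Their explanation of the atmospheric deficit by
$\nu_\mu\leftrightarrow\nu_e$ has since been excluded \cite{chooz}. With the
labels 2 and 3 exchanged, however, the reduction to two generations remains
standard. A recent numerical study finds that its error grows in proportion to
the energy \cite{bustamante}.

Eq.~(\ref{jk}) also treats the density as linear near the resonance. Analytic
work beyond this has followed two routes.

\noindent({\em i}) One can choose a solvable profile. For two generations the
linear \cite{parke}, exponential \cite{petcov} and hyperbolic tangent
\cite{notzold} profiles have been solved. The exponential solution extends to
more generations \cite{exp3}, and a multilevel hyperbolic tangent model has been
reduced to an equation of known monodromy \cite{kato}. For other profiles one
inserts a suitably chosen local scale height in the solvable formula. Such
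prescriptions work well in numerical tests \cite{lisi}, but come with no proven
error.

\noindent({\em ii}) One can keep the profile general and expand around the
adiabatic limit \cite{bb}. The rigorous results of this kind \cite{jp} are
asymptotic. They hold for a sufficiently small adiabatic parameter, with
unspecified constants. Bounds valid for all parameters are known for the related
problem of one-dimensional scattering \cite{visser}. They involve the integrated
modulus of the deviation from a solvable potential, and so do not track an
exponentially small probability.

In this letter we bound the jump probabilities from above and from below, for an
infinite-dimensional class of profiles and with no expansion in any parameter.
To our knowledge no such enclosure was available, even for two generations. The
general result is eq.~(\ref{main}), and the replacement for eq.~(\ref{jk}) is
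eq.~(\ref{three}). The derivation borrows two ideas. One is integration along a
dissipative path in the complex plane \cite{jp,dp}. The other is the link
between a rank-one singularity, interlacing spectra and the signature of a
Hermitian form, familiar from hypergeometric equations \cite{bh}.

The evolution of $N\ge2$ generations is governed by
\begin{equation}
i\frac{d\psi}{dr}=\left[H_0+V(r)\,\Pi\right]\psi,\qquad
\Pi=|\nu_e\rangle\langle\nu_e|,\qquad V=\sqrt2\,G_Fn_e .
\label{evol}
\end{equation}
The vacuum Hamiltonian $H_0$ has eigenvectors $\nu_j$ and eigenvalues
$\lambda_j=m_j^2/2E$, which we number in increasing order. Let
$w_j=|U_{ej}|^2$. We may assume that the $\lambda_j$ are distinct and all
$w_j>0$, since otherwise some state decouples exactly. The potential falls from
$V_0>0$ at $r=-\infty$ to zero at $r=+\infty$. Let $\tilde\nu_i$ and $\mu_i$ be
the eigenvectors and eigenvalues of $\tilde H=H_0+V_0\Pi$, and let
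$\tilde w_i=|\langle\nu_e|\tilde\nu_i\rangle|^2$. The $\mu_i$ are the roots of
\begin{equation}
\sum_j\frac{w_j}{\mu-\lambda_j}=\frac1{V_0}.
\label{secular}
\end{equation}
Together with $\sum_i(\mu_i-\lambda_i)=V_0$, this gives
\begin{equation}
\lambda_1<\mu_1<\lambda_2<\dots<\lambda_N<\mu_N,\qquad
\mu_i\le\lambda_i+V_0 .
\label{interlace}
\end{equation}
Define $\psi_-=\lim_{r\to-\infty}e^{i\tilde Hr}\psi$ and
$\psi_+=\lim_{r\to+\infty}e^{iH_0r}\psi=S\psi_-$. The matrix $S$ is unitary, so
the rows and columns of the matrix of jump probabilities
$P_{ij}=|\langle\nu_j|S|\tilde\nu_i\rangle|^2$ sum to one. We consider
production on the plateau $V=V_0$ and average over the phases at production and
detection, as in eq.~(\ref{jk}). Then
\begin{equation}
P_{\nu_e\nu_e}=\sum_{i,j}\tilde w_i\,P_{ij}\,w_j .
\label{pee}
\end{equation}
Finite end points are discussed later.

To specify the profiles, write
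\begin{equation}
V=\frac{V_0}{1+e^{g}},\qquad\text{so that}\qquad
g'=-\frac{V'}{V(1-V/V_0)} .
\end{equation}
Where $V\ll V_0$, the length $1/g'$ is the usual scale height. Fix two lengths
with $0<L_1\le L_2<2L_1$. We assume that $g$ is real on the real axis and
holomorphic on a neighborhood of the strip $0\le\mathrm{Im}\,z\le\pi L_2$, that
$g'$ is bounded in the strip, and that
\begin{equation}
\frac{y}{L_2}\le\mathrm{Im}\,g(r+iy)\le\frac{y}{L_1}
\qquad\text{for all real $r$ and }0\le y\le\pi L_2 .
\label{class}
\end{equation}
Since $\mathrm{Im}\,g(r+iy)=\int_0^y\mathrm{Re}\,g'(r+is)\,ds$, it is enough
that $1/L_2\le\mathrm{Re}\,g'\le1/L_1$ in the strip. Conversely,
eq.~(\ref{class}) gives $g'\ge1/L_2$ on the real axis, and $g(r+iy)-g(r)$ is
bounded. Hence $V$ tends to its two limits exponentially, uniformly in the
strip.

The simplest members of the class are the Fermi, or hyperbolic tangent, profiles
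$g=(r-r_0)/L$ with $L_1\le L\le L_2$. It also contains all finite sums
\begin{equation}
e^{g}=\sum_nc_ne^{r/\ell_n}\quad\text{or}\quad
e^{-g}=\sum_nc_ne^{-r/\ell_n},\qquad c_n>0,\quad L_1\le\ell_n\le L_2 .
\label{sums}
\end{equation}
Indeed, at height $y$ all terms lie in a sector of opening
$y(1/L_1-1/L_2)\le\pi(L_2/L_1-1)<\pi$. Their sum lies in the same sector, and
its modulus is at least a fixed fraction of the sum of their moduli. This gives
eq.~(\ref{class}) and bounds $g'$. Modulated profiles are included as well. For
a finite set of wave numbers $k_n>0$, take
\begin{equation}
g=\frac{(1+\eta)r}{L_2}+\sum_n\gamma_n\sin(k_nr+\phi_n),\qquad
\eta=\frac1\pi\sum_n|\gamma_n|\sinh(\pi k_nL_2)<\frac12 .
\end{equation}
By convexity of $\sinh$, this satisfies eq.~(\ref{class}) with
$L_1=L_2/(1+2\eta)$.

We begin with an identity on the line $\mathrm{Im}\,z=y$, where
$0<y\le\pi L_2$. Suppose that $V$ has no pole on this line and that a solution
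$\psi$ of eq.~(\ref{evol}) is holomorphic for $0\le\mathrm{Im}\,z\le y$. The
vector $\varphi=e^{iH_0z}\psi$ obeys
$i\varphi'=Ve^{iH_0z}\Pi e^{-iH_0z}\varphi$. The coefficient here decays
exponentially as $r\to+\infty$, uniformly in the strip. Thus $\varphi$ has a
limit along each horizontal line, and integration along vertical segments shows
that this limit is always $\psi_+$. In the same way $e^{i\tilde Hz}\psi$ tends
to $\psi_-$ as $r\to-\infty$. It follows that $\|\psi(r+iy)\|$ runs from
$\|e^{y\tilde H}\psi_-\|$ to $\|e^{yH_0}S\psi_-\|$. Along the line,
$d\|\psi\|^2/dr=2\,\mathrm{Im}V\,|\psi_e|^2$, where
$\psi_e=\langle\nu_e|\psi\rangle$. Therefore
\begin{equation}
\psi_-^\dagger\,C(y)\,\psi_-
=-2\int_{-\infty}^{\infty}\mathrm{Im}V(r+iy)\,|\psi_e(r+iy)|^2\,dr,
\label{flux}
\end{equation}
where
\begin{equation}
C(y)=A-B,\qquad A=e^{2y\tilde H},\qquad B=S^\dagger e^{2yH_0}S .
\end{equation}
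The sign of the integrand is fixed by
\begin{equation}
\mathrm{Im}V=-\frac{V_0\,e^{\mathrm{Re}\,g}\sin(\mathrm{Im}\,g)}{|1+e^g|^2}.
\end{equation}
We use eq.~(\ref{flux}) at two heights. Below, $n_+$ and $n_-$ denote the
numbers of positive and negative eigenvalues of a Hermitian matrix.

For $y<\pi L_1$ we have $0\le\mathrm{Im}\,g<\pi$ up to height $y$. So $V$ has no
poles there, every solution is holomorphic, and $\mathrm{Im}V\le0$. Thus $C(y)$
is positive semidefinite, and by continuity in $y$,
\begin{equation}
n_-\big(C(\pi L_1)\big)=0 .
\label{low}
\end{equation}

At $y=\pi L_2$ the sign of $\mathrm{Im}V$ is reversed, but a pole has been
crossed. To keep this pole off the line, first replace $g$ by
$g_\epsilon=(1+\epsilon)g$, with $\epsilon>0$ and $(1+\epsilon)L_2\le2L_1$. Then
$0\le\mathrm{Im}\,g_\epsilon\le2\pi$ in the strip and
$\mathrm{Im}\,g_\epsilon>\pi$ on its upper edge. On that edge the new potential
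$V_\epsilon$ is regular and $\mathrm{Im}V_\epsilon\ge0$. Its poles in the strip
are the zeros of $g_\epsilon-i\pi$. Follow this function around a long rectangle
of height $\pi L_2$. Its imaginary part is negative on the bottom and positive
on the top, while its real part is positive on the right and negative on the
left. It therefore winds once around the origin. Hence $V_\epsilon$ has exactly
one pole $z_0$ in the strip, and the pole is simple.

Near $z_0$, eq.~(\ref{evol}) takes the form
$(z-z_0)\psi'=[\rho\Pi+\sum_{m\ge1}R_m(z-z_0)^m]\psi$ with a constant $\rho$. A
power series $\sum_{n\ge0}\chi_n(z-z_0)^n$ solves it if
\begin{equation}
(n-\rho\Pi)\chi_n=\sum_{m=1}^nR_m\chi_{n-m}.
\end{equation}
Since $\Pi$ has rank one, the equation for $n=0$ leaves $N-1$ free parameters.
The others determine $\chi_n$ uniquely unless $n=\rho$. If $\rho$ is a positive
integer, that step imposes at most one linear condition and supplies one new
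parameter. Formal power series solutions at a simple pole converge \cite{cl}. So
the solutions holomorphic at $z_0$ form a space of dimension at least $N-1$.
There is no other singularity, so they are holomorphic in the whole strip. For
these solutions the right side of eq.~(\ref{flux}) is not positive, and $C$ can
have at most one positive eigenvalue. This property is preserved as
$\epsilon\to0$, because $\|S_\epsilon-S\|\le\int|V_\epsilon-V|\,dr\to0$. We have
found
\begin{equation}
n_+\big(C(\pi L_2)\big)\le1 .
\label{high}
\end{equation}

We next turn eqs.~(\ref{low}) and (\ref{high}) into statements about
probabilities. The eigenvalues of $A$ and $B$ are $a_i=e^{2y\mu_i}$ and
$b_j=e^{2y\lambda_j}$. They interlace as in eq.~(\ref{interlace}), and the
squared overlaps of the eigenvectors are the $P_{ij}$. Define
\begin{equation}
f_{ik}=\sum_jP_{ij}\,\frac{a_i-b_j}{a_k-b_j},\qquad f_{ii}=1 .
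\label{f}
\end{equation}
For $k\ne i$ consider the matrices
\begin{equation}
K=a_k-B,\qquad
K'=K+(a_i-a_k)|\tilde\nu_i\rangle\langle\tilde\nu_i|=J+C .
\end{equation}
The matrix $K$ is invertible, with $(n_+,n_-)=(k,N-k)$. The determinant formula
for a rank-one perturbation gives $\det K'=f_{ik}\det K$. The matrix $J$ is
diagonal in the basis $\tilde\nu_l$, with entries $a_k-a_l$ for $l\ne i$ and
zero for $l=i$. We use $n_\pm(K')\le n_\pm(J)+n_\pm(C)$.

Let $k<i$. Then $J$ has $(n_+,n_-)=(k-1,N-k-1)$, and $K'-K$ is positive
semidefinite of rank one. If $f_{ik}>0$, then $n_-(K')=N-k$, which requires
$n_-(C)\ge1$. If $f_{ik}<0$, then $n_+(K')=k+1$, which requires $n_+(C)\ge2$.

Let $k>i$. Then $J$ has $(n_+,n_-)=(k-2,N-k)$, and $K'-K$ is negative
semidefinite of rank one. If $f_{ik}<0$, then $n_-(K')=N-k+1$, which requires
$n_-(C)\ge1$. If $f_{ik}>0$, then $n_+(K')=k$, which requires $n_+(C)\ge2$.

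Eqs.~(\ref{low}) and (\ref{high}) therefore imply
\begin{equation}
(k-i)f_{ik}\ge0\ \ \text{at }y=\pi L_1,\qquad
(k-i)f_{ik}\le0\ \ \text{at }y=\pi L_2 .
\label{signs}
\end{equation}

It remains to invert eq.~(\ref{f}). Put $\alpha(x)=\prod_k(x-a_k)$,
$\beta(x)=\prod_j(x-b_j)$ and
\begin{equation}
u_k=\frac{\beta(a_k)}{\alpha'(a_k)},\qquad
v_j=-\frac{\alpha(b_j)}{\beta'(b_j)} .
\end{equation}
Both are positive, by interlacing. The polynomial
$\beta(x)\sum_jP_{ij}(a_i-b_j)/(x-b_j)$ has degree below $N$ and equals
$\beta(a_k)f_{ik}$ at $x=a_k$. By Lagrange interpolation it is
$\alpha(x)\sum_ku_kf_{ik}/(x-a_k)$. Setting $x=b_j$ gives
\begin{equation}
P_{ij}=\frac{u_iv_j}{(a_i-b_j)^2}+\sum_{k\ne i}u_kf_{ik}\,t^{ik}_j,\qquad
t^{ik}_j=\frac{v_j}{(a_i-b_j)(a_k-b_j)} .
\label{invert}
\end{equation}
In the first term write each difference as
$e^{2yx}-e^{2yx'}=2e^{y(x+x')}\sinh y(x-x')$. The exponential factors cancel.
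For $y=\pi L$ the term becomes
\begin{equation}
F_{ij}(L)=
\prod_{l\ne j}\frac{\sinh\pi L(\mu_i-\lambda_l)}{\sinh\pi L(\lambda_j-\lambda_l)}
\prod_{k\ne i}\frac{\sinh\pi L(\lambda_j-\mu_k)}{\sinh\pi L(\mu_i-\mu_k)}>0 .
\label{F}
\end{equation}

The expansion $\alpha/\beta=1-\sum_jv_j/(x-b_j)$ shows that
$\sum_jv_j/(a_k-b_j)=1$ for every $k$. Subtracting two of these relations gives
$\sum_jt^{ik}_j=0$ for $k\ne i$. In particular $\sum_jF_{ij}=1$. Moreover,
$t^{ik}_j$ is negative exactly when $\min(i,k)<j\le\max(i,k)$. Now let $j$ run
in the cyclic order $i,i-1,\dots,1,N,\dots,i+1$. For $k<i$ all the negative
terms come first, and for $k>i$ they all come last. As the total is zero, every
partial sum of $(k-i)\,t^{ik}_j$ is nonnegative. By eq.~(\ref{signs}), the
partial sums over $j$ of the second term in eq.~(\ref{invert}) are then
nonnegative at $y=\pi L_1$ and nonpositive at $y=\pi L_2$.

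This proves our main result. {\em For every profile in the class
(\ref{class}), every energy, every $i$ and every $d=0,\dots,N-2$,}
\begin{equation}
\sum_{s=0}^dF_{i,i-s}(L_1)\;\le\;Q_{id}\equiv\sum_{s=0}^dP_{i,i-s}
\;\le\;\sum_{s=0}^dF_{i,i-s}(L_2),
\label{main}
\end{equation}
{\em with indices taken modulo $N$.} The quantity $Q_{id}$ is the probability of
descending at most $d$ levels, counted cyclically. The cases $d=0$ and $d=N-2$
read
\begin{equation}
F_{ii}(L_1)\le P_{ii}\le F_{ii}(L_2),\qquad
F_{i,i+1}(L_2)\le P_{i,i+1}\le F_{i,i+1}(L_1).
\label{ends}
\end{equation}
The lower bound on $P_{i,i+1}$ shows that interference cannot make this jump
vanish at any energy. It rests on eq.~(\ref{high}), which is the only step of
the proof that needs $L_2<2L_1$. Summation by parts in eq.~(\ref{pee}) gives
\begin{equation}
P_{\nu_e\nu_e}=\sum_i\tilde w_i
\Big[w_{i+1}+\sum_{d=0}^{N-2}(w_{i-d}-w_{i-d-1})\,Q_{id}\Big].
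\end{equation}
Inserting eq.~(\ref{main}) term by term encloses the survival probability for an
arbitrary mass spectrum, including overlapping resonances.

The bounds (\ref{main}) cannot be improved. A Fermi profile satisfies
eq.~(\ref{class}) with $L_1=L_2=L$, so for it $P_{ij}=F_{ij}(L)$. The Fermi
profiles of widths $L_1$ and $L_2$ belong to the class, and they attain all the
left and all the right inequalities respectively. We claim no novelty for this
solvable case, which serves as a check. For $N=2$ it is the result of
ref.~\cite{notzold}. For $L\to0$, eq.~(\ref{F}) becomes the known overlap of
eigenvectors before and after a rank-one perturbation \cite{bns}, as it must for
a sudden step.

We now return to three generations with one distant state. Call this state $h$
and call the close pair $p$ and $q=p+1$, so that $(p,q,h)$ is $(1,2,3)$ or
$(2,3,1)$. Let $D$ be the distance from $\lambda_h$ to the nearer of $\lambda_p$
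and $\lambda_q$. Assume only that $V_0<D$, and put
\begin{equation}
\delta=e^{-2\pi L_1(D-V_0)},\qquad
X(L)=\frac{\sinh\pi L(\mu_p-\lambda_p)\,\sinh\pi L(\mu_q-\lambda_q)}
{\sinh\pi L(\lambda_q-\lambda_p)\,\sinh\pi L(\mu_q-\mu_p)} .
\label{X}
\end{equation}

The diagonal elements of $C(\pi L_1)\ge0$ give $\sum_jP_{ij}b_j\le a_i$. For
$h=3$ this implies $P_{13},P_{23}\le a_2/b_3\le\delta$. For $h=1$ it implies
$P_{12}+P_{13}\le a_1/b_2\le\delta$. In both cases $1-P_{hh}\le2\delta$. Let
$P^0$ be the matrix in which $h$ decouples and the pair is exchanged with
probability $P_{pq}$. In the order $(p,q,h)$, the row and column sums give
\begin{equation}
P-P^0=\begin{pmatrix}
-P_{ph}&0&P_{ph}\\
P_{ph}-P_{hp}&-P_{hq}&P_{qh}\\
P_{hp}&P_{hq}&P_{hh}-1
\end{pmatrix}.
\end{equation}
Each row sums to zero, and its positive entries add up to at most $1-P_{hh}$.
Replacing $P$ by $P^0$ thus changes eq.~(\ref{pee}) by at most $2\delta$.

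By eq.~(\ref{ends}) and continuity, $P_{pq}=F_{pq}(L)$ for some $L$ in
$[L_1,L_2]$. Further,
\begin{equation}
\frac{F_{pq}(L)}{X(L)}=
\frac{\sinh\pi L|\mu_p-\lambda_h|\,\sinh\pi L|\lambda_q-\mu_h|}
{\sinh\pi L|\lambda_q-\lambda_h|\,\sinh\pi L|\mu_p-\mu_h|}.
\end{equation}
All four differences are at least $D-V_0$, and the two in the numerator have the
same sum as the two in the denominator. Writing
$2\sinh x=e^x(1-e^{-2x})$, we see that the ratio lies between $(1-\delta)^2$ and
$(1-\delta)^{-2}$. Both $F_{pq}$ and $X$ lie in $[0,1]$, so
$|F_{pq}-X|\le2\delta$. Hence {\em at each energy there is an $L$ with
$L_1\le L\le L_2$ such that}
\begin{equation}
\Big|P_{\nu_e\nu_e}-\sum_{i=1}^3\tilde w_iw_i
+X(L)\,(\tilde w_p-\tilde w_q)(w_p-w_q)\Big|
\le4e^{-2\pi L_1(D-V_0)} .
\label{three}
\end{equation}
The function $X(L)$ is decreasing, since it is a product of two ratios
$\sinh Lx/\sinh Lx'$ with $0<x<x'$. The extreme values are therefore found at
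$L_1$ and $L_2$, and they are attained up to the remainder.

The remainder is negligible at solar scales. Take a large splitting of
$2.5\times10^{-3}$~eV$^2$, $E=10$~MeV, $V_0=8\times10^{-12}$~eV and
$L_1=0.09R_\odot$. The exponent in eq.~(\ref{three}) is then about
$-2\times10^5$, whereas the ratio $V_0/D$ neglected in eq.~(\ref{jk}) is about
$0.06$.

Eq.~(\ref{jk}) is recovered as a limit. In the notation of ref.~\cite{jk}, with
$\Delta_{31}>0$, we have $w_h=s_{12}^2$, $w_p=c_{12}^2c_{13}^2$,
$w_q=c_{12}^2s_{13}^2$ and $\omega\equiv\lambda_q-\lambda_p=\Delta_{31}/2E$.
Eq.~(\ref{secular}) becomes
\begin{equation}
\frac{c_{13}^2}{\mu-\lambda_p}+\frac{s_{13}^2}{\mu-\lambda_q}
=\frac1{c_{12}^2}\left(\frac1{V_0}+\frac{s_{12}^2}{\lambda_h-\mu}\right).
\label{pair}
\end{equation}
For $D\to\infty$ this describes two generations in the potential $c_{12}^2V_0$,
and eq.~(\ref{three}) reduces to the first line of eq.~(\ref{jk}). If also
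$c_{12}^2V_0/\omega\to\infty$, then $\mu_p-\lambda_p\to\omega c_{13}^2$ and
\begin{equation}
X(L)\to\frac{e^{-2\pi L\omega s_{13}^2}-e^{-2\pi L\omega}}{1-e^{-2\pi L\omega}} .
\end{equation}
This is the formula for an exponential density \cite{petcov}. For small
$\theta_{13}$ and $L\omega\gg1$ it gives the second line of eq.~(\ref{jk}). The
observation in ref.~\cite{jk} that $X$ does not depend on the large angle
$\theta_{12}$ thus holds for production far above the resonance. Otherwise the
dependence is given by eqs.~(\ref{X}) and (\ref{pair}).

The enclosure stays informative when the jump is exponentially rare. If all the
arguments in eq.~(\ref{F}) are large in modulus, then
$F_{pq}(L)\simeq e^{-2\pi L(\lambda_q-\mu_p)}$, so $\ln P_{pq}$ is fixed within
a factor $L_2/L_1$. For any profile of the form (\ref{sums}) with $L_2=1.1L_1$,
for example, the exponent is known to ten percent, whatever the coefficients
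$c_n$.

A real trajectory runs between finite points $r_1$ and $r_2$. Choose the phases
of the $\nu_j$ so that the Hamiltonian is real, and let $O(V)$ be the orthogonal
matrix of its eigenvectors. In this basis the nonadiabatic coupling has norm
$|V'|\,\|dO/dV\|$. By Duhamel's formula, the evolution along each omitted tail
differs from a diagonal unitary matrix by at most the integral of this norm. The
jump probabilities between the local eigenstates at $r_1$ and $r_2$ therefore
obey
\begin{equation}
\Big|\sqrt{P_{ij}(r_1,r_2)}-\sqrt{P_{ij}}\Big|\le
\left(\int_0^{V(r_2)}+\int_{V(r_1)}^{V_0}\right)
\Big\|\frac{dO}{dV}\Big\|\,dV .
\end{equation}
For two generations the right side is the change of the matter mixing angle
outside the interval. This correction is additive. End point effects can
dominate when the crossing is extremely adiabatic, as they do in the Sun for the
measured parameters \cite{holanda}.

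{\bf Conclusions.} We have bounded the cumulative MSW jump probabilities of any
number of generations from both sides, at all energies, by elementary functions
of two extreme scale heights. The bounds are optimal in the class
(\ref{class}). Within that class they justify the use of a solvable formula with
an effective scale height, and they say where this scale height must lie. For
three generations they replace the linear approximation and the expansion in
$V_0/D$ by eq.~(\ref{three}). We have not fitted $L_1$ and $L_2$ to a solar
model or reanalyzed data, and the results do not cover discontinuous or
turbulent densities. Whether the lower bound on the jumps survives for
$L_2\ge2L_1$ is left open.

\end{document}
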